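\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{{\mathbb R}^n}
\newcommand{\Old}{{\rm L}^{p,\lambda}}
\newcommand{\New}{{\rm L}_L^{p,\lambda}}
\newcommand{\Mor}{{\rm M}}
\newcommand{\Ker}{{\mathcal K}_{L,p}}
\newcommand{\Mp}{{\mathcal M}_p}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Old and new Morrey spaces via commuting averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(1,\infty)$ and $\lambda\in(0,n)$. Duong, Xiao and Yan proved that the
Morrey space $\Old(\RN)$ does not change when the mean values in its definition
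are replaced by a suitable semigroup $e^{-tL}$. We give a short, self-contained
proof from Fubini's theorem, a geometric series and the identity
$$
T_rf-T_sf=T_r(f-T_sf)-T_s(f-T_rf)
$$
for commuting operators. The identity does not need the semigroup law, so one
argument handles both the old space and the new one. It also yields their
Littlewood-Paley description, with a growth condition that cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Regularity of solutions to elliptic equations is often measured by the behavior
of their integrals over balls, an idea that goes back to Morrey \cite{Mo}. Let
$1<p<\infty$ and $0<\lambda<n$. In its mean oscillation form, the Morrey space
$\Old=\Old(\RN)$ is given by the seminorm
\begin{equation}\label{old}
\|f\|_{\Old}=\sup_B\Big(r_B^{-\lambda}\int_B|f-f_B|^p\,dx\Big)^{1/p},
\end{equation}
where $B$ runs over all balls, $r_B$ is the radius of $B$, and $f_B$ is the mean
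of $f$ on $B$. Following the treatment of BMO in \cite{DY}, Duong, Xiao and Yan
\cite{DXY} attached to a semigroup $P_t=e^{-tL}$ with heat kernel bounds of
order $m$ a new space $\New$, given by
\begin{equation}\label{new}
\|f\|_{\New}=\sup_B\Big(r_B^{-\lambda}\int_B|f-P_{r_B^m}f|^p\,dx\Big)^{1/p}.
\end{equation}
Each space is taken modulo the null space of its seminorm
\cite[Remark 3.2(i)]{DXY}. Their main result \cite[Proposition 5.6]{DXY} is that
the two spaces coincide, with equivalent norms, if the semigroup is analytic and
its kernel is H\"older continuous and has integral one in each variable. The
purpose of this note is to give a simpler proof.

The proof in \cite{DXY} passes through the holomorphic functional calculus,
square function estimates, a reproducing formula and Zorko's atomic predual
\cite{Z}. The simplest earlier proof that we know is due to Song, Tian and Yan
\cite[Theorem 2.2]{STY}. Assuming no H\"older continuity, they showed that
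$f\mapsto f-\lim_{t\to\infty}P_tf$ identifies $\New$ with the Morrey space
defined without subtracting means. They take the key estimates from
\cite[Lemma 3.6]{DXY}, whose proof uses two decompositions into annuli, a
subdivision of large cubes into small ones, and three cases for the ratio of two
times. The opposite inclusion takes another annular decomposition. To return to
(\ref{old}), one must then add Campanato's theorem \cite{C}.

We keep from \cite{STY} the idea of subtracting the limit at infinite time, and
the observation that this limit is invariant. The summation over dyadic scales
is Campanato's. Our simplification is to obtain the limit from
\begin{equation}\label{id}
T_rf-T_sf=T_r(f-T_sf)-T_s(f-T_rf),
\end{equation}
which holds whenever $T_r$ and $T_s$ commute. Its right side contains exactly
the oscillations that the seminorm controls, and a single use of Fubini's
theorem bounds both terms. No annuli, coverings, weighted oscillation estimates
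or cases remain. Moreover, averages over balls commute, although they do not form
a semigroup, so Campanato's theorem is an instance of the same argument and need
not be imported. The tools themselves are familiar: rearrangements like
(\ref{id}) are common in approximation theory, commuting oscillation operators
are used in \cite{DY,BM}, and Lemma \ref{avg} is a convolution inequality of
Wiener amalgam type.

The note is arranged as follows.

In Section 2, we fix the assumptions and the definitions.

In Section 3, we prove one proposition about commuting operators and apply it to
ball averages.

In Section 4, we apply it to $P_t$ and obtain the coincidence of the two spaces
(Proposition \ref{main}). No result from the literature is used up to the end of
that section.

Section 5 is a supplement on which the main result does not depend. A third
application of the same proposition gives the Littlewood-Paley description
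\cite[Proposition 5.4]{DXY}, with a necessary correction to its statement.

We write $c$ for constants that may change from line to line but do not depend
on the functions, balls or scales involved.

\section{Preliminaries}

\subsection{The assumption on the kernel}
Let $P_t=e^{-tL}$ be a semigroup on ${\rm L}^2(\RN)$ whose kernel satisfies
\begin{equation}\label{heat}
|p_t(x,y)|\le t^{-n/m}g\big(t^{-1/m}|x-y|\big),
\end{equation}
where $m>0$, and $g$ is positive, bounded and decreasing with
$r^{n+\epsilon}g(r)\to0$ as $r\to\infty$ for some $\epsilon>0$. Let
$\Theta\in(0,\infty]$ be the supremum of these $\epsilon$. We use (\ref{heat})
only in the form
\begin{equation}\label{size}
|p_{r^m}(x,y)|\le c_\epsilon\,\phi^\epsilon_r(x-y)\quad(0<\epsilon<\Theta),
\qquad \phi_r^\epsilon(x)=\frac{r^\epsilon}{(r+|x|)^{n+\epsilon}}.
\end{equation}
The integral of $\phi_r^\epsilon$ is finite and independent of $r$, so $P_t$ is
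bounded on ${\rm L}^\infty$. We drop the superscript when $\epsilon$ is fixed.

\subsection{The functions on which the semigroup acts}
Put
$$
X_\epsilon={\rm L}^1\big((1+|x|)^{-n-\epsilon}dx\big),\qquad
X=\bigcup_{0<\epsilon<\Theta}X_\epsilon .
$$
As in \cite{DXY}, $f\in\Mp$ means that $|f|^p\in X_\Theta$ if $\Theta<\infty$,
and that $|f|^p\in X_\sigma$ for some $\sigma>0$ if $\Theta=\infty$. By H\"older's
inequality, $|f|^p\in X_\sigma$ implies $f\in X_\epsilon$ for
$\epsilon>\sigma/p$. Hence $\Mp\subset X$.

The law $P_sP_t=P_{s+t}$ remains valid on $X$, for a routine reason. We have
\begin{equation}\label{conv}
\phi_r*\phi_1(x)\le c_R\,\phi_1(x)\qquad(0<r\le R).
\end{equation}
This is clear for $|x|\le1$, and it holds for $|x|>1$ because one of $|y|$,
$|x-y|$ is at least $|x|/2$. Thus $P_t$ is bounded on $X_\epsilon$ for
$\epsilon<\Theta$, and ${\rm L}^2$ is dense in that space.

\begin{definition}
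The space $\Old$ consists of the $f\in{\rm L}^p_{\rm loc}$ for which
(\ref{old}) is finite, and $\New$ of the $f\in\Mp$ for which (\ref{new}) is
finite. The null spaces of the two seminorms are the constants $\mathbb C$ and
$$
\Ker=\{h\in\Mp:\ P_th=h\text{ a.e., for each }t>0\}.
$$
\end{definition}

Below, $\Old$ and $\New$ denote spaces of functions, and quotients are written
out.

\section{Basic properties of commuting averages}

\subsection{An averaging inequality}
Set $\alpha=(n-\lambda)/p>0$ and
$$
\|u\|_{(r)}=\sup_{r_B=r}\Big(\frac1{|B|}\int_B|u|^p\,dx\Big)^{1/p},\qquad
\|u\|_{\Mor}=\sup_{r>0}r^\alpha\|u\|_{(r)} .
$$
Let $\Mor=\{u:\|u\|_{\Mor}<\infty\}$. Clearly $\|u\|_{(r)}\le\|u\|_\infty$ and
$\|u\|_{\Old}\le c\|u\|_{\Mor}$.

\begin{lemma}\label{avg}
Fix $\epsilon>0$. If $0<s\le2r$, then
$$
\phi_r*|u|\le c\,(\phi_r*|u|^p)^{1/p}\le c\|u\|_{(s)}\quad\text{on }\RN.
$$
\end{lemma}

\begin{proof}
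The first inequality is H\"older's. If $|y-z|<s$, then
$\phi_r(x-y)\le3^{n+\epsilon}\phi_r(x-z)$. Average this over $z\in B(y,s)$,
multiply by $|u(y)|^p$ and integrate in $y$. By Fubini's theorem,
\[
\phi_r*|u|^p(x)\le c\int_{\RN}\phi_r(x-z)
\Big(\frac1{|B(z,s)|}\int_{B(z,s)}|u|^p\,dy\Big)dz\le c\|u\|_{(s)}^p.\qedhere
\]
\end{proof}

Taking $r=s=1$ and $x=0$, we see that $\Mor+\mathbb C$ is contained in $\Mp$ and
in every $X_\epsilon$.

\subsection{The limit at large scales}

\begin{prop}\label{key}
Fix $\epsilon>0$. Let $\{T_r\}_{r>0}$ be commuting linear maps of a linear space
$V\subset{\rm L}^1_{\rm loc}$ into itself, with $|T_ru|\le c\,\phi_r*|u|$ for
all $u\in V$. Suppose that $f\in V$ and
$$
[f]_T:=\sup_{r>0}r^\alpha\|f-T_rf\|_{(r)}<\infty .
$$
Then there is a function $h$ such that
$$
\lim_{r\to\infty}\|T_rf-h\|_\infty=0\qquad\text{and}\qquad
\|f-h\|_{\Mor}\le c[f]_T .
$$
\end{prop}

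\begin{proof}
For $r\le s\le2r$, the identity (\ref{id}) and Lemma \ref{avg} give
$$
\|T_rf-T_sf\|_\infty\le c\|f-T_sf\|_{(s)}+c\|f-T_rf\|_{(r)}
\le cr^{-\alpha}[f]_T .
$$
Since $\sum_k2^{-k\alpha}<\infty$, summing along $r,2r,\dots,2^kr,s$ shows that
$\|T_rf-T_sf\|_\infty\le cr^{-\alpha}[f]_T$ for all $s\ge r$. By completeness of
${\rm L}^\infty$, there is $h$ with $\|T_rf-h\|_\infty\le cr^{-\alpha}[f]_T$ for
all $r$. Therefore
\[
\|f-h\|_{(r)}\le\|f-T_rf\|_{(r)}+\|T_rf-h\|_\infty\le cr^{-\alpha}[f]_T.\qedhere
\]
\end{proof}

The case of ball averages is Campanato's theorem.

\begin{corollary}\label{camp}
For each $f\in\Old$ there is a constant $a$ with
$\|f-a\|_{\Mor}\le c\|f\|_{\Old}$.
\end{corollary}

\begin{proof}
The convolution operators $A_rf(x)=f_{B(x,r)}$ commute on
${\rm L}^1_{\rm loc}$, are contractions on ${\rm L}^p$, and satisfy
$|A_ru|\le c\,\phi_r*|u|$. On a ball $B$ of radius $r$ we have
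$f-A_rf=(I-A_r)\big((f-f_{2B})\chi_{2B}\big)$, so $[f]_A\le c\|f\|_{\Old}$ and
Proposition \ref{key} applies. The limit $h$ is constant, because
$|A_rf(x)-f_{B(0,2r)}|\le cr^{-\alpha}\|f\|_{\Old}$ for $|x|<r$.
\end{proof}

\section{Identification of the old and new spaces}

\subsection{The coincidence of $\New$ and $\Old$}
Here is the main result. Its two hypotheses are among those of
\cite[Proposition 5.6]{DXY}.

\begin{prop}\label{main}
Let $1<p<\infty$ and $0<\lambda<n$. Suppose that $P_t=e^{-tL}$ satisfies
{\rm(\ref{heat})} and that $P_t1=1$ for all $t>0$. Then $\New=\Old+\Ker$, and
\begin{equation}\label{equiv}
c^{-1}\|f\|_{\Old}\le\|f\|_{\New}\le c\|f\|_{\Old}\qquad(f\in\Old).
\end{equation}
That is, the identity map induces an isomorphism of $\Old/\mathbb C$ onto
$\New/\Ker$: the two spaces coincide, with equivalent norms.
\end{prop}

\begin{proof}
Fix $\epsilon\in(0,\Theta)$, and let $f\in\New$. Proposition \ref{key}, with
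$T_r=P_{r^m}$ and $V=X$, gives a uniform limit $h=\lim_{s\to\infty}P_sf$ such
that
\begin{equation}\label{rep}
\|f-h\|_{\Old}\le c\|f-h\|_{\Mor}\le c\|f\|_{\New}.
\end{equation}
Here $h\in f+\Mor\subset\Mp$, and $P_th=\lim_{s\to\infty}P_{t+s}f=h$ because
$P_t$ is bounded on ${\rm L}^\infty$. So $h\in\Ker$ and $f\in\Old+\Ker$.

Conversely, let $f\in\Old$, and write $f=u+a\in\Mor+\mathbb C\subset\Mp$ by
Corollary \ref{camp}. Lemma \ref{avg} gives
$\|P_{r^m}u\|_\infty\le cr^{-\alpha}\|u\|_{\Mor}$. Since $P_ta=a$, it follows
that
$$
\|f\|_{\New}=\|u\|_{\New}\le c\|u\|_{\Mor}\le c\|f\|_{\Old},
$$
and also that $P_sf\to a$ as $s\to\infty$. Thus $h=a$ in (\ref{rep}), which is
then the left inequality in (\ref{equiv}).
\end{proof}

\subsection{The role of H\"older continuity}
The quotient by $\Ker$ cannot be dispensed with. The heat semigroup meets every
hypothesis in \cite{DXY}, and $f(x)=x_1$ belongs to $\Ker$ but not to $\Old$.
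The H\"older condition assumed there serves to tell which representatives lie
in $\Old$.

\begin{corollary}
In addition to the hypotheses of Proposition \ref{main}, suppose that for some
$\beta>0$ and $0<\gamma\le1$,
$$
|p_{r^m}(x',y)-p_{r^m}(x,y)|\le
\frac{c\,|x-x'|^\gamma r^\beta}{(r+|x-y|)^{n+\beta+\gamma}}
\quad\text{when }\ 2|x-x'|\le r+|x-y|.
$$
Then $\Old=\New\cap X_\gamma$ as sets of functions.
\end{corollary}

\begin{proof}
Since $\Old=\Mor+\mathbb C\subset X_\gamma$, it suffices to show that each
$h\in\Ker\cap X_\gamma$ is constant. For almost all $x,x'$ and all integers
$r>2|x-x'|$, the equation $h=P_{r^m}h$ gives
$$
|h(x)-h(x')|\le c|x-x'|^\gamma\int_{\RN}\frac{|h(y)|\,dy}{(r+|x-y|)^{n+\gamma}}.
$$
The right side tends to $0$ as $r\to\infty$, by dominated convergence.
\end{proof}

\begin{remark}
The restriction $p>1$ was used only to get $\Mp\subset X$. The proof therefore
covers $p=1$ if $\Theta=\infty$, or if (\ref{size}) holds with
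$\epsilon=\Theta<\infty$ (take $X=X_\Theta$). Without the hypothesis $P_t1=1$,
it gives $\New=\Mor\oplus\Ker$, which is the form of the result in \cite{STY}.
\end{remark}

\section{A supplement on the Littlewood-Paley function}

\subsection{Further assumptions}
In this section we adopt assumptions (a) and (b) of \cite{DXY}. Namely, $L$ is
sectorial of angle $\omega<\pi/2$ and has a bounded $H_\infty$-calculus on
${\rm L}^2$, and on each sector $|\arg z|\le\theta<\pi/2-\omega$ the kernel of
$e^{-zL}$ is bounded by a multiple of the right side of (\ref{heat}) with
$t=|z|$. We do not assume $P_t1=1$.

Put $Q_t=tLe^{-tL}$. We use two standard facts, which \cite{DXY} also takes as
given. First, by Cauchy's formula, the kernels of $(tL)^ke^{-tL}$, $k=1,2$, obey
(\ref{size}). In particular, the kernel $q_t$ of $Q_t$ satisfies
\begin{equation}\label{far}
|q_t(x,y)|\le c\,(t/r^m)^{\epsilon/m}\phi_r(x-y)\qquad(|x-y|\ge r),
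\end{equation}
where $\epsilon\in(0,\Theta)$ is fixed. Second, by \cite[Theorem 6]{DM} and
\cite[Section 6]{CDMY},
\begin{equation}\label{sq}
\Big\|\Big(\int_0^\infty\big(|Q_tv|^2+|Q_t^*v|^2\big)\frac{dt}t\Big)^{1/2}
\Big\|_{{\rm L}^q}\le c_q\|v\|_{{\rm L}^q}\qquad(1<q<\infty).
\end{equation}

\subsection{Description of $\New$}
For $f\in\Mp$, set
$$
G_rf=\Big(\int_0^{r^m}|Q_t(I-P_t)f|^2\frac{dt}t\Big)^{1/2},\qquad
\tn f=\sup_{r>0}r^\alpha\|G_rf\|_{(r)} .
$$
Up to a constant factor, $\tn f$ is the quantity in
\cite[Proposition 5.4]{DXY}.

\begin{prop}\label{LP}
Under these assumptions, the following are equivalent for $f\in\Mp$:
\begin{itemize}
\item[(i)] $f\in\New$;
\item[(ii)] $\tn f<\infty$ and $f\in X_m+\Ker$.
\end{itemize}
When they hold, $c^{-1}\tn f\le\|f\|_{\New}\le c\tn f$.
\end{prop}

\begin{proof}
Both seminorms are unchanged by adding an element of $\Ker$. Throughout, $B$ is
a ball of radius $r$.

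(i)$\Rightarrow$(ii). The first paragraph of the proof of Proposition \ref{main}
did not use $P_t1=1$. By (\ref{rep}), it therefore suffices to prove
$\tn u\le c\|u\|_{\Mor}$ for $u\in\Mor\subset X_m$. Since
$Q_t(I-P_t)=Q_t-\frac12Q_{2t}$, (\ref{sq}) and (\ref{far}) give
$$
\|G_r(u\chi_{2B})\|_{{\rm L}^p}\le c\|u\|_{{\rm L}^p(2B)},\qquad
G_r(u\chi_{(2B)^c})\le c\,\phi_r*|u|\ \text{ on }B.
$$
Hence $\|G_ru\|_{(r)}\le c\|u\|_{(2r)}$ by Lemma \ref{avg}, as required.

(ii)$\Rightarrow$(i). We may assume $f\in X_m$. As $f\in X$ too, we have
$f\in X_\delta$ for some $\delta\le m$ with $0<\delta<\Theta$. Define
$$
S_r=\Phi(r^mL),\qquad
\Phi(z)=\tfrac95(1+2z)e^{-2z}-\tfrac45(1+3z)e^{-3z}.
$$
These operators commute on $X$, and $|S_ru|\le c\,\phi_r*|u|$. Also $\Phi(0)=1$
and $-z\Phi'(z)=\frac{36}5z^2e^{-2z}(1-e^{-z})$. With $F_t=Q_t(I-P_t)f$, we
therefore have
$$
S_\rho f-S_rf=\frac{36}5\int_{\rho^m}^{r^m}Q_tF_t\,\frac{dt}t\quad(0<\rho<r),
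\qquad \lim_{\rho\to0}S_\rho f=f\ \text{ in }X_\delta .
$$
Indeed, both statements hold on ${\rm L}^2$, and they extend to $X_\delta$ by
(\ref{conv}) and density.

Split $F_t=F_t\chi_{2B}+F_t\chi_{(2B)^c}$ in the integral. Pair the first part
with $v\in{\rm L}^{p/(p-1)}$, move $Q_t$ onto $v$, and apply the Cauchy-Schwarz
inequality in $t$, H\"older's inequality in $x$, and (\ref{sq}). This bounds its
${\rm L}^p$ norm by $c\|G_rf\|_{{\rm L}^p(2B)}$. By (\ref{far}) and the
Cauchy-Schwarz inequality, the second part is at most $c\,\phi_r*G_rf$ on $B$.
Letting $\rho\to0$, we obtain from Fatou's lemma and Lemma \ref{avg} that
$$
\|f-S_rf\|_{(r)}\le c\|G_rf\|_{(2r)}\le c\|G_{2r}f\|_{(2r)}
\le cr^{-\alpha}\tn f .
$$
Proposition \ref{key} now gives a uniform limit $h=\lim_{r\to\infty}S_rf\in\Mp$
with $\|f-h\|_{\Mor}\le c\tn f$.

Fix $t>0$. For $r^m\ge\max(t,1)$, the kernel of
$(I-P_t)S_r=\int_0^tLP_sS_r\,ds$ is bounded by
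$cr^{-m}\phi^\delta_r(x-y)\le c(r+|x-y|)^{-n-\delta}$, by the first fact above.
Dominated convergence yields $(I-P_t)h=\lim_{r\to\infty}(I-P_t)S_rf=0$. Thus
$h\in\Ker$, and Lemma \ref{avg} gives
\[
\|f\|_{\New}=\|f-h\|_{\New}\le c\|f-h\|_{\Mor}\le c\tn f.\qedhere
\]
\end{proof}

\begin{remark}
The condition $f\in X_m+\Ker$ does not appear in \cite[Proposition 5.4]{DXY}. It
is automatic if $\Theta<pm$, as for the Poisson semigroup, but it cannot be
dropped in general. For the heat semigroup, $f(x)=|x|^2$ lies in $\Mp$ and
$f-P_tf=-2nt$. Hence $\tn f=0$, whereas $\|f\|_{\New}=\infty$.
\end{remark}

\begin{thebibliography}{CDMY}

\bibitem[BM]{BM} F. Bernicot and J.M. Martell, Self-improving properties for
abstract Poincar\'e type inequalities, {\it Trans. Amer. Math. Soc.} {\bf 367}
(2015), 4793--4835; arXiv:1107.2260.

\bibitem[C]{C} S. Campanato, Propriet\`a di una famiglia di spazi funzionali,
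{\it Ann. Scuola Norm. Sup. Pisa} (3) {\bf 18} (1964), 137--160.

\bibitem[CDMY]{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, Banach space
operators with a bounded $H^\infty$ functional calculus, {\it J. Austral. Math.
Soc. Ser. A} {\bf 60} (1996), 51--89.

\bibitem[DM]{DM} X.T. Duong and A. McIntosh, Singular integral operators with
non-smooth kernels on irregular domains, {\it Rev. Mat. Iberoamericana} {\bf 15}
(1999), 233--265.

\bibitem[DXY]{DXY} X.T. Duong, J. Xiao and L.X. Yan, Old and new Morrey spaces
via heat kernel bounds, arXiv:math/0610078 (2006). Statements and numbering are
quoted from this version.

\bibitem[DY]{DY} X.T. Duong and L.X. Yan, New function spaces of BMO type, the
John-Nirenberg inequality, interpolation, and applications, {\it Comm. Pure
Appl. Math.} {\bf 58} (2005), 1375--1420.

\bibitem[Mo]{Mo} C.B. Morrey, On the solutions of quasi-linear elliptic partial
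differential equations, {\it Trans. Amer. Math. Soc.} {\bf 43} (1938), 126--166.

\bibitem[STY]{STY} L. Song, X.X. Tian and L.X. Yan, On characterization of
Poisson integrals of Schr\"odinger operators with Morrey traces, {\it Acta Math.
Sin. (Engl. Ser.)} {\bf 34} (2018), 787--800; arXiv:1506.05239. Numbering is
quoted from the arXiv version.

\bibitem[Z]{Z} C.T. Zorko, Morrey space, {\it Proc. Amer. Math. Soc.} {\bf 98}
(1986), 586--592.

\end{thebibliography}

\end{document}
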